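\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\idist}[1]{\langle#1\rangle}

\title{Kurzweil's theorem on submanifolds without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real $m\times n$ matrix $A$, let $W_A(\psi)$ be the set of targets $\eta\in\R^m$ such that $Aq-\eta$ is within $\psi(\norm q)$ of $\Z^m$ for infinitely many $q\in\Z^n$. We prove that Kurzweil's zero-one law for $W_A(\psi)$ holds on every $C^{1,\gamma}$ submanifold of positive dimension, and in particular on every line. This is true for almost every $A$, and for every badly approximable $A$ when $\gcd(m,n)=1$, provided that $r^{n/m}\psi(r)$ is non-increasing. The main tool is a bound, uniform over all directions, for the number of times at which a diagonal orbit of lattices resonates with a direction.

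We also show that the law fails for $C^1$ curves, and that the badly approximable targets of a non-singular vector can occupy any proportion of a closed line in the $2$-torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The origins of this work}
Moshchevitin, Rao and Shapira \cite{MRS} asked how the mass that a given measure assigns to the badly approximable targets of a matrix depends on that matrix. They treated Haar measures on cosets of subtori. Among the problems they left open are the case of smooth measures on submanifolds and the existence of a zero-one law.

Beresnevich, Simmons and Velani \cite{BSV} then began the Khintchine-type theory of targets on submanifolds. Their method requires the manifold to be non-degenerate, and they single out the role of this hypothesis as a fundamental open question.

We show here that, for typical matrices and regular approximation functions, the hypothesis can be dropped. H\"older continuity of the tangent space is enough, while mere continuity is not.

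\subsection{Inhomogeneous approximation on submanifolds}
Fix $m,n\ge1$ and put $d=m+n$. Norms are Euclidean, and $\idist{\cdot}$ is the distance to the nearest integer point. For $A\in\operatorname{Mat}_{m\times n}(\R)$ and a non-increasing $\psi:\R_{>0}\to\R_{>0}$, let
\[
W_A(\psi)=\{\eta\in\R^m:\ \idist{Aq-\eta}<\psi(\norm q)\text{ for infinitely many }q\in\Z^n\}.
\]
The set $\Bad_A$ of \emph{badly approximable targets} consists of those $\eta$ for which $\liminf_{\norm q\to\infty}\norm q^{n/m}\idist{Aq-\eta}>0$. The matrix $A$ is \emph{badly approximable} if $\inf_{q\ne0}\norm q^{n/m}\idist{Aq}>0$. The expected size of $W_A(\psi)$ is governed by the series
\begin{equation}\label{eq:series}
\sum_{r=1}^\infty r^{n-1}\psi(r)^m .
\end{equation}

\begin{thm}[Kurzweil \cite{Ku}]
If $A$ is badly approximable, then $W_A(\psi)$ has zero or full Lebesgue measure according as \eqref{eq:series} converges or diverges.
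\end{thm}

For Lebesgue measure, other matrices are now well understood. See \cite{CC,FK} for $m=n=1$. Kim and Neckrasov \cite{KN} give an exact criterion for every $A$ under a mild regularity condition on $\psi$. Our subject is the following.

\begin{ques}\label{q:main}
For which submanifolds $M\subset\R^m$ does \eqref{eq:series} decide the measure of $W_A(\psi)\cap M$ in $M$?
\end{ques}

For flat $M$, it is shown in \cite{MRS} that $\Bad_A$ is null on every coset of a non-trivial subtorus, assuming $\gcd(m,n)=1$ and a weak recurrence condition on $A$. This concerns only the functions $\psi(r)=cr^{-n/m}$.

For non-degenerate analytic $M$, the convergence case is proved in \cite{BSV} for doubling $\psi$ and a class of matrices that includes all those which are not very well approximable. The divergence case is proved there for Hardy $L$-functions and a Lebesgue null set of matrices containing the badly approximable ones. It is also shown there that $\Bad_A$ is null on such $M$ when $A$ is non-singular. Zhao \cite{Zh} extended these results to non-degenerate manifolds of finite smoothness.

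Our main result places no condition on the shape or position of $M$. By a \emph{$C^{1,\gamma}$ manifold} we mean a submanifold of $\R^m$ of positive dimension which is locally the graph of a map with $\gamma$-H\"older derivative, for some $0<\gamma\le1$.

\begin{thm}\label{thm:main}
There is a set $\mathcal G\subset\operatorname{Mat}_{m\times n}(\R)$ of full Lebesgue measure, containing all badly approximable matrices if $\gcd(m,n)=1$, with the following property. Let $A\in\mathcal G$, let $r^{n/m}\psi(r)$ be non-increasing, and let $M$ be any $C^{1,\gamma}$ manifold.
\begin{enumerate}
\item If \eqref{eq:series} converges, then almost no point of $M$ lies in $W_A(\psi)$.
\item If \eqref{eq:series} diverges, then almost every point of $M$ lies in $W_A(\psi)$.
\end{enumerate}
\end{thm}

For example, let $\theta\in\R^m$ be badly approximable and let $L$ be any line. Then for almost every $\eta\in L$, the quantity
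\[
\liminf_{|q|\to\infty}\ |q|\,(\log|q|)^{\sigma}\idist{q\theta-\eta}^m
\]
equals $0$ if $\sigma\le1$ and $\infty$ if $\sigma>1$.

\begin{rem}
The set $\mathcal G$ is described by explicit dynamical conditions in \S\ref{sec:lattices}, and does not depend on $\psi$ or $M$. For non-degenerate manifolds, part (2) extends the divergence theorem of \cite{BSV} from a null set of matrices to a set of full measure. Part (1) does not contain the convergence theorem of \cite{BSV}, which uses curvature to allow more matrices and more functions.
\end{rem}

The H\"older condition cannot be removed.

\begin{thm}\label{thm:C1}
Let $m\ge2$, let $A$ be badly approximable, and let $\psi(r)=r^{-n/m}(\log r)^{-1/m}$ for large $r$, so that \eqref{eq:series} diverges. There is a $C^1$ curve in $\R^m$ on which the complement of $W_A(\psi)$ has positive length.
\end{thm}

Nor is it enough for $A$ to be non-singular. Recall that $A$ is \emph{singular} if $Q^{n/m}\min_{0<\norm q\le Q}\idist{Aq}\to0$ as $Q\to\infty$.

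\begin{thm}\label{thm:zeroone}
There is a non-singular $\theta\in\R^2$ with the following property. For every non-empty closed $F\subset\T=\R/\Z$ there is $\eta_2\in\T$ such that
\[
\{s\in\T:\ (s,\eta_2)\notin\Bad_\theta\}
\]
differs from $F$ by at most a countable set.
\end{thm}

Thus Haar measure on a coset of a circle in $\T^2$ can give $\Bad_\theta$ any mass in $[0,1]$. This settles the problems on the zero-one law and on non-trivial coset intersections in \cite[\S1.3]{MRS}.

The idea behind Theorem~\ref{thm:main} is as follows. At small scales a curve looks like a long segment. The segment passes near the expected number of points $Aq+p$, unless a short vector of a certain dual lattice is almost orthogonal to it. Such resonances do occur, and there is no curvature to help the segment escape them. However, resonant vectors from nearby scales span a proper rational subspace, and the covolume of that subspace cannot remain moderate for long. It follows that only $O(T^\kappa)$ of the scales between $T$ and $2T$ are resonant, for every $\kappa>0$ and uniformly in the direction. These are too few to affect the series.

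The fact that co-primality prevents covolumes from staying constant is taken from \cite[\S6.1]{MRS}, where it is used qualitatively. Grouping scales by the sublattices that short vectors span is also a feature of \cite{KN}.

\subsection{A few open problems}
\subsubsection*{Rectifiable curves}
Theorem~\ref{thm:C1} shows that \eqref{eq:series} is the wrong series for $C^1$ curves. Which series decides whether $W_A(\psi)$ has full measure on all of them?

\subsubsection*{Arbitrary matrices}
Our results do not give a criterion for every $A$. For which matrices does the series of \cite{KN} remain correct on every line?

\subsubsection*{Hausdorff dimension}
For $\tau>n/m$ and $\psi(r)=r^{-\tau}$, what is the dimension of the intersection of $W_A(\psi)$ with a given line?

\section{From inhomogeneous approximation to lattices}\label{sec:lattices}

\subsection{The orbit of $A$}
Let $X$ be the space of unimodular lattices in $\R^d=\R^m\oplus\R^n$. Put
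\[
x_A=\{(Aq+p,\,q):p\in\Z^m,\ q\in\Z^n\},\qquad h_t=\operatorname{diag}(e^{nt}I_m,\,e^{-mt}I_n),\qquad x_t=h_tx_A .
\]
Times $t$ are positive integers. The dual lattice of $x_t$ is $x_t^*=h_{-t}x_A^*$. Given $\psi$, put
\[
\eps_t=e^{nt}\psi(e^{mt}).
\]
Since $\psi$ is monotone, \eqref{eq:series} converges if and only if $\sum_t\eps_t^m$ does.

Implied constants may depend on $A$, $\psi$, the curve under consideration and fixed exponents. They never depend on a time or on a direction.

\subsection{Rational subspaces}
A subspace is \emph{$x$-rational} if it is spanned by vectors of $x$. Let $\alpha(x)\ge1$ be the maximum of $\operatorname{covol}(V\cap x)^{-1}$ over all non-zero $x$-rational subspaces $V$. We use three standard facts.
\begin{itemize}
\item We have $\alpha(x^*)=\alpha(x)$, since $V\cap x$ and $V^\perp\cap x^*$ have equal covolumes.
\item A ball of bounded radius contains $\ll\alpha(x)$ points of $x$ \cite[Lemma 3.1]{EMM}.
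\item The matrix $A$ is badly approximable if and only if $\alpha(x_t)$ is bounded \cite{Da}.
\end{itemize}
For $x\in X$ and an $x^*$-rational subspace $V$, write $|V|_t$ for the covolume of $h_{-t}(V\cap x^*)$ in its span. Thus $|V|_t\ge\alpha(h_tx)^{-1}$.

\begin{defn}\label{def:unb}
A lattice $x$ is \emph{unbalanced} if there is $C_0$ with the following property. Let $T\ge3$, $w\ge\log T$ and $T\le t_1\le t_2\le t_3\le2T$, and let $V$ be $x^*$-rational with $0<\dim V<d$. If
\[
|V|_{t_1}\le e^w,\qquad |V|_{t_3}\le e^w,\qquad |V|_{t_2}\ge e^{-w},
\]
then $\min(t_2-t_1,\,t_3-t_2)\le C_0w$.
\end{defn}

\begin{lem}\label{lem:gcd}
If $\gcd(m,n)=1$, then every lattice is unbalanced.
\end{lem}

\begin{proof}
Let $\omega$ be the exterior product of a basis of $V\cap x^*$, so that $|V|_t=\norm{h_{-t}\omega}$. The eigenvalues of $h_{-t}$ on $\bigwedge^{\dim V}\R^d$ are $e^{(jm-in)t}$, where $0\le i\le m$, $0\le j\le n$ and $i+j=\dim V$. By co-primality, the integers $jm-in$ are non-zero. Splitting $\omega$ into its contracted and expanded parts gives
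\[
|V|_{t_2}\le e^{-(t_2-t_1)}|V|_{t_1}+e^{-(t_3-t_2)}|V|_{t_3}.
\]
Hence $C_0=3$ works.
\end{proof}

The next statement is proved in the appendix.

\begin{prop}\label{prop:ae}
Let $m,n$ be arbitrary. Almost every $A$ satisfies:
\begin{enumerate}
\item[(U)] $x_A$ is unbalanced;
\item[(D)] $\alpha(x_t)\ll t^\sigma$ for some $0\le\sigma<1/m$;
\item[(R)] for some $C$, the set $\{t:\alpha(x_t)\le C\}$ has positive lower density.
\end{enumerate}
\end{prop}

We define $\mathcal G$ to be the set of matrices satisfying (U), (D) and (R). If $\gcd(m,n)=1$, it contains the badly approximable matrices by Lemma~\ref{lem:gcd}.

\subsection{The two halves of the main theorem}
We prove each half under weaker hypotheses. In both, $\psi$ is only assumed to be non-increasing.

\begin{thm}[Convergence]\label{thm:conv}
Let $x_A$ be unbalanced. Suppose that $\sum_t\eps_t^m<\infty$, and that $\alpha(x_t)\ll t^\sigma$ and $\eps_t\ll t^{-\sigma'}$ for some $0\le\sigma<\sigma'$. Then $W_A(\psi)$ is null in every $C^{1,\gamma}$ manifold.
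\end{thm}

\begin{thm}[Divergence]\label{thm:div}
Let $x_A$ be unbalanced. Suppose that for some $C\ge1$ and $\delta>0$,
\[
\sum_{t:\ \alpha(x_t)\le C}\min(\eps_t,\,t^{-\delta})^m=\infty .
\]
Then $W_A(\psi)$ has full measure in every $C^{1,\gamma}$ manifold.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:conv} and~\ref{thm:div}]
The sequence $\eps_t$ is non-increasing. If $\sum\eps_t^m<\infty$, then $\eps_t\ll t^{-1/m}$, and Theorem~\ref{thm:conv} applies by (D).

Suppose that $\sum\eps_t^m=\infty$, and let $a_t=\min(\eps_t^m,1/t)$. This sequence is non-increasing, and its sum diverges. Indeed, either $a_t=\eps_t^m$ for all large $t$, or $\sum_{t/2\le s\le t}a_s\ge1/2$ for infinitely many $t$. By partial summation, the sum of $a_t$ over any set of positive lower density also diverges. So Theorem~\ref{thm:div} applies by (R), with $\delta=1/m$.
\end{proof}

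\begin{cor}
Let $\gcd(m,n)=1$, and let $M$ be a $C^{1,\gamma}$ manifold.
\begin{enumerate}
\item If $A$ is badly approximable, the conclusions of Theorem~\ref{thm:main} hold for every non-increasing $\psi$ such that $\psi(r)\ll r^{-n/m}(\log r)^{-\delta}$ for some $\delta>0$.
\item If there are $C,\delta>0$ such that $\#\{t\le T:\alpha(x_t)\le C\}\ge T^\delta$ for arbitrarily large $T$, then $\Bad_A$ is null in $M$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from the two theorems. For (2), apply Theorem~\ref{thm:div} to $\psi(r)=r^{-n/m}/k$ for each $k\in\N$, with $\delta/2m$ in place of $\delta$.
\end{proof}

\begin{exmp}
For badly approximable matrices the co-primality condition cannot simply be omitted, for the reason found in \cite[\S2.7]{MRS}. The matrix $A=\sqrt2\,I_2$ is badly approximable. If $\eta_1\in\Bad_{\sqrt2}\smallsetminus(\Z+\sqrt2\,\Z)$, then the whole line $\{\eta_1\}\times\R$ lies in $\Bad_A$.
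\end{exmp}

\section{Resonant times}\label{sec:res}

Fix an exponent $b\ge1$. Throughout this section $T$ is large, $u\in\R^m$ is a unit vector identified with $(u,0)\in\R^d$, and all times lie in $[T,2T]$.

\begin{defn}
Let $\ell>0$. A time $t$ is \emph{$\ell$-resonant} (for $u$) if there is a non-zero $z\in x_t^*$ with
\[
\norm z\le T^b\qquad\text{and}\qquad |z\cdot u|\le T^b/\ell .
\]
\end{defn}

An $\ell$-resonant time is $\ell'$-resonant for every $\ell'\le\ell$. By Minkowski's theorem, every time is $1$-resonant.

\subsection{Counting at non-resonant times}
Consider the symmetric convex body
\[
B(\ell,\eps)=\{(su+v,\,w):\ |s|\le\ell,\ \ v\perp u,\ \norm v\le\eps,\ \ \norm w\le1\}\subset\R^m\oplus\R^n ,
\]
whose volume is $\asymp\ell\eps^{m-1}$.

\begin{lem}\label{lem:count}
Fix $c>0$, and let $T$ be large in terms of $c$. Suppose that $cT^{1-b}\le\eps\le1$ and that $t$ is not $\ell$-resonant. Then every convex body $K$ containing a translate of $cB(\ell,\eps)$ satisfies
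\[
2^{-d}\vol K\le\#(K\cap x_t)\le2^d\vol K .
\]
\end{lem}

\begin{proof}
Put $B=cB(\ell,\eps)$, and note that $\ell>1$. Every $z$ in the polar body $B^\circ$ has $\norm z\le2/(c\eps)$ and $|z\cdot u|\le1/(c\ell)$. So for large $T$ the body $(d\cdot d!)B^\circ$ contains no non-zero point of $x_t^*$.

Mahler's transference theorem \cite[Ch.~VIII, Theorem VI]{CaG} states that the first minimum of $x_t^*$ for $B^\circ$, times the last minimum of $x_t$ for $B$, is at most $d!$. Hence $B/d$ contains $d$ independent vectors of $x_t$, and $B/2$ contains a fundamental domain $F$ for $x_t$.

Translate $K$ and $x_t$ together so that $B\subset K$. The sets $y+F$, with $y$ running over the translated lattice points in $K$, are disjoint and have volume $1$. They lie in $\frac32K$ and cover $\frac12K$.
\end{proof}

\subsection{Resonant times are rare}
The following estimate is the heart of the paper.

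\begin{prop}\label{prop:rare}
Let $x_A$ be unbalanced and let $\kappa>0$. Let $w>0$, and let $I\subset[T,2T]$ be an interval of length at most $w/(2d^2)$. Then the set
\[
\mathcal R=\{t\in I:\ \alpha(x_t)\le T^b\text{ and $t$ is $e^w$-resonant}\}
\]
has $\ll T^\kappa$ elements, uniformly in $u$, $w$ and $I$.
\end{prop}

\begin{proof}
If $w\le2\log(d!\,T^{bd})$, then $|I|\ll\log T$ and there is nothing to prove. So assume the opposite.

For each $t\in\mathcal R$ choose a non-zero $y_t\in x_A^*$ such that $h_{-t}y_t$ witnesses the resonance. For any time $s$,
\begin{equation}\label{eq:move}
\norm{h_{-s}y_t}\le T^be^{d|s-t|},\qquad |h_{-s}y_t\cdot u|\le T^be^{d|s-t|-w}.
\end{equation}
For an interval $J\subset I$, let $V(J)$ be the span of $\{y_t:t\in\mathcal R\cap J\}$.

First, $V(I)\ne\R^d$. To see this, take $s\in I$ and any $d$ of the vectors $h_{-s}y_t$, and compute their determinant in an orthonormal basis containing $u$. By \eqref{eq:move} its absolute value is at most $d!\,T^{bd}e^{d^2|I|-w}<1$. It is an integer, so it vanishes.

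For $0\le j<d$ and $L\ge1$, let $N_j(L)$ be the largest value of $\#(\mathcal R\cap J)$ over intervals $J\subset I$ with $|J|\le L$ and $\dim V(J)\le j$. We prove by induction on $j$ that
\begin{equation}\label{eq:Nj}
N_j(L)\le C_jL^\kappa\log T .
\end{equation}
Clearly $N_0=0$. Let $j\ge1$, and let $H$ be a large integer to be fixed below. If $L\le H\log T$, then $N_j(L)\le2H\log T$.

Suppose that $L>H\log T$. Take $J$ with $|J|\le L$ such that $V=V(J)$ has dimension at most $j$. Partition $J$ into at most $H$ consecutive intervals, all of length $L/H$ except possibly the last. Call a piece $J'$ \emph{full} if $\dim V(J')=j$; in that case $V(J')=V$. Put
\[
w'=(bd+d^2)L/H .
\]
Let $t\in\mathcal R$ lie in a full piece. Then $V$ is spanned by vectors $y_{t'}$ with $|t-t'|\le L/H$, so \eqref{eq:move} gives $|V|_t\le(T^be^{dL/H})^d\le e^{w'}$. On the other hand, $|V|_t\ge T^{-b}\ge e^{-w'}$, because $\alpha(x_t)\le T^b$.

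Apply Definition~\ref{def:unb}, taking for $t_1$ and $t_3$ the first and last such times. Every such time lies within $C_0w'$ of $t_1$ or of $t_3$. Hence the number of full pieces is at most
\[
C'=2\bigl(C_0(bd+d^2)+2\bigr),
\]
which does not depend on $H$. Therefore
\[
N_j(L)\le C'N_j(L/H)+H\,N_{j-1}(L/H).
\]
Choose $H$ with $C'H^{-\kappa}\le1/2$. Induction on $\lfloor\log_HL\rfloor$ now gives \eqref{eq:Nj} with $C_j=2H\max(1,C_{j-1})$.

Taking $j=d-1$ and $L=T$ yields $\#\mathcal R\ll T^\kappa\log T$. Since $\kappa$ is arbitrary, we are done.
\end{proof}

\begin{cor}\label{cor:rare}
Let $x_A$ be unbalanced and fix $\beta,\kappa>0$. Among the times $t\in[T,2T]$ with $\alpha(x_t)\le T^b$:
\begin{enumerate}
\item at most $O(T^\kappa)$ are $e^{\beta T}$-resonant;
\item for each $s\in[T,2T]$, at most $O(T^\kappa)$ satisfy $t>s$ and are $T^{-b}e^{n(t-s)}$-resonant.
\end{enumerate}
\end{cor}

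\begin{proof}
For (1), cover $[T,2T]$ by boundedly many intervals of length $\beta T/(2d^2)$.

For (2), discard the $O(\log T)$ times with $t-s\le2b\log T$. A remaining time with $2^i\le t-s<2^{i+1}$ is $e^w$-resonant for $w=2^{i-1}$. This range of $t$ is covered by boundedly many intervals of length $w/(2d^2)$, and there are $O(\log T)$ values of $i$. Apply Proposition~\ref{prop:rare} with $\kappa/2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:conv} and~\ref{thm:div}}

\subsection{From manifolds to segments}\label{sec:segments}
Write $M$ locally as a graph and restrict to lines parallel to a coordinate axis. By Fubini's theorem, it suffices to treat a curve $f:[0,1]\to\R^m$ of class $C^{1,\gamma}$ with nowhere vanishing derivative, and Lebesgue measure on $[0,1]$.

In both proofs we shall arrange that $t^{-a}\le\eps_t\le1$ at all relevant large times, for a fixed $a\ge2$. We use \S\ref{sec:res} with $b=a+1$.

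Put $\beta=\gamma/5$, so that $(1-\beta)(1+\gamma)\ge1+2\beta$. Let $T_i=(1+\beta)^i$. The \emph{$i$-th block} is the set of times in $[T_i,T_{i+1})$. Let $\mathcal D_i$ be the partition of $[0,1]$ into dyadic intervals whose length is the largest power of $2$ not exceeding $e^{-n(1-\beta)T_i}$.

Fix a large $i$, write $T=T_i$, and take $J\in\mathcal D_i$. Let $f_J$ be the affine approximation to $f$ at the left endpoint of $J$. The set $S=f_J(J)$ is a segment; let $u$ be its direction. For the relevant times $t$ in the block,
\begin{equation}\label{eq:flat}
\sup_J\norm{f-f_J}\ll e^{-n(1+2\beta)T}=o(e^{-nt}\eps_t),\qquad e^{nt}|S|\gg e^{\beta T},
\end{equation}
where $|\cdot|$ denotes length.

Call $t$ \emph{exceptional for $J$} if it is $e^{\beta T}$-resonant for $u$. Fix constants $c_1,c_2>0$ and a ball $D\subset\R^n$. If $t$ is not exceptional, then Lemma~\ref{lem:count}, applied in $x_t$, shows that
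\begin{equation}\label{eq:count}
\#\bigl\{(p,q):\ \operatorname{dist}(Aq+p,S')\le c_1e^{-nt}\eps_t,\ \ e^{-mt}q\in D\bigr\}\asymp e^{nt}|S|\,\eps_t^{m-1}
\end{equation}
for every subsegment $S'\subset S$ with $|S'|\ge c_2|S|$.

\subsection{Proof of Theorem~\ref{thm:conv}}
Put $a=\max(\sigma',2)$ and replace $\eps_t$ by $\max(\eps_t,t^{-a})$. The hypotheses on $\eps_t$ are preserved. Let $E_t$ be the set of $s\in[0,1]$ such that
\[
\norm{f(s)-Aq-p}<e^{-nt}\eps_t\quad\text{for some }(p,q)\text{ with }\norm q\le e^{m(t+1)}.
\]
By monotonicity of $\psi$, we have $f^{-1}(W_A(\psi))\subset\limsup_tE_t$.

Take $t$ in the $i$-th block and $J\in\mathcal D_i$. By \eqref{eq:flat}, the only pairs $(p,q)$ contributing to $E_t\cap J$ have $Aq+p$ within $2e^{-nt}\eps_t$ of $S$. Each contributes length $\ll e^{-nt}\eps_t$.

If $t$ is not exceptional for $J$, then \eqref{eq:count} gives $|E_t\cap J|\ll\eps_t^m|J|$.

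For any $t$, the contributing points of $x_t$ lie in a union of $\ll e^{nt}|S|$ balls of bounded radius. Hence
\[
|E_t\cap J|\ll\alpha(x_t)\,\eps_t\,|J|\ll T^{\sigma-\sigma'}|J| .
\]

All times in the block satisfy $\alpha(x_t)\le T^b$. By Corollary~\ref{cor:rare}(1) with $\kappa=(\sigma'-\sigma)/2$, only $O(T^\kappa)$ of them are exceptional for $J$. Summing over $t$ and then over $J$, we get
\[
\sum_{T_i\le t<T_{i+1}}|E_t|\ll\sum_{T_i\le t<T_{i+1}}\eps_t^m+T_i^{-\kappa}.
\]
The right side is summable in $i$, and the Borel--Cantelli lemma finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:div}}
Replace $\eps_t$ by $\min(\eps_t,t^{-\delta})$, and let
\[
\mathcal T=\{t:\ \alpha(x_t)\le C,\ \ \eps_t\ge t^{-2}\}.
\]
Then $\sum_{t\in\mathcal T}\eps_t^m=\infty$. We take $a=2$ and $b=3$. For $t\in\mathcal T$ put
\[
\rho_t=\tfrac12e^{-nt}\eps_t,\qquad
P_t=\Bigl\{Aq+p:\ \frac{e^{mt}}{8C}\le\norm q\le\frac{e^{mt}}{4C}\Bigr\}.
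\]
The ranges of $q$ for different $t$ are disjoint. So a point at distance less than $2\rho_t$ from $P_t$ for infinitely many $t\in\mathcal T$ belongs to $W_A(\psi)$.

For $t\in\mathcal T$, every non-zero vector of $x_t$ has length at least $1/C$. It follows that distinct pairs $(p,q)$, $(p',q')$ with $\norm q,\norm{q'}\le e^{mt}/4C$ satisfy
\begin{equation}\label{eq:sep}
\norm{(Aq+p)-(Aq'+p')}\ge e^{-nt}/2C .
\end{equation}
This applies to all the points of the sets $P_s$ with $s\le t$.

Let $\Sigma_i$ be the sum of $\eps_t^m$ over the times of $\mathcal T$ in the $i$-th block.

\begin{lem}\label{lem:block}
There are $c,C''>0$ such that the following holds for all large $i$ and all $J\in\mathcal D_i$. The points of $S=f_J(J)$ lying within $\rho_t$ of $P_t$, for some $t\in\mathcal T$ in the $i$-th block, form a set of length at least
\[
c\,|S|\,\min\bigl(1,\ \Sigma_i-C''T_i^{-\delta/2}\bigr).
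\]
\end{lem}

\begin{proof}
Write $T=T_i$. Let $G$ be the set of times of $\mathcal T$ in the block that are not exceptional for $J$, and put $\Sigma=\sum_{t\in G}\eps_t^m$. Since $\eps_t\le T^{-\delta}$, Corollary~\ref{cor:rare}(1) with $\kappa=\delta/2$ gives
\[
\Sigma\ge\Sigma_i-C''T^{-\delta/2}.
\]
We may assume that $G$ is non-empty. For $t\in G$, let $E_t$ be the set of points of $S$ within $\rho_t$ of $P_t$.

\emph{First moment.} By \eqref{eq:count}, the set $E_t$ is a union of $\ll e^{nt}|S|\eps_t^{m-1}$ chords, cut out of $S$ by balls of radius $\rho_t$ centred in $P_t$. These balls are disjoint by \eqref{eq:sep}.

Now apply \eqref{eq:count} to the middle half of $S$, with distance $\rho_t/2$ and with $D$ a ball inside the shell $1/8C\le\norm w\le1/4C$. It shows that $\gg e^{nt}|S|\eps_t^{m-1}$ of the chords have length at least $\rho_t$. Hence
\begin{equation}\label{eq:first}
|E_t|\asymp|S|\,\eps_t^m .
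\end{equation}

\emph{Second moment.} Let $s<t$ be in $G$. Let $I$ be one of the chords of $E_s$, cut out by the ball centred at $P\in P_s$. We estimate $|E_t\cap I|$ in two ways.

Suppose first that $t$ is not $\ell$-resonant, where $\ell=T^{-3}e^{n(t-s)}$. Then $1<\ell\le e^{nt}\rho_s$. Apply Lemma~\ref{lem:count} to a translate of $B(2e^{nt}\rho_s,\eps_t)$. It shows that $\ll e^{nt}\rho_s\eps_t^{m-1}$ points of $P_t$ lie within $\rho_t$ of $I$. So
\begin{equation}\label{eq:good}
|E_t\cap I|\ll\rho_s\,\eps_t^m .
\end{equation}

In general we use only \eqref{eq:sep} and the fact that $\rho_t=o(e^{-nt})$. A point of $P_t$ within $\rho_t$ of $I$ is within $\rho_s+\rho_t$ of $P$. So there is no such point unless $\rho_s\gg e^{-nt}$. Moreover, the projections of such points to the line of $S$ are $\gg e^{-nt}$ apart. Thus there are $\ll e^{nt}\rho_s$ of them, and
\begin{equation}\label{eq:crude}
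|E_t\cap I|\ll\rho_s\,\eps_t\le\rho_s\,T^{-\delta}.
\end{equation}

By Corollary~\ref{cor:rare}(2), for each $s$ the bound \eqref{eq:good} is available for all but $O(T^{\delta/2})$ values of $t$. We use \eqref{eq:crude} for the others. Summing over the chords of $E_s$ gives
\[
\sum_{t\in G,\ t>s}|E_s\cap E_t|\ll|S|\,\eps_s^m\,(\Sigma+T^{-\delta/2}).
\]
Together with \eqref{eq:first}, this yields $\sum_{s,t\in G}|E_s\cap E_t|\ll|S|(\Sigma^2+\Sigma)$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\bigcup_{t\in G}E_t\Bigr|\gg|S|\,\frac{\Sigma^2}{\Sigma^2+\Sigma}\gg|S|\min(1,\Sigma). \qedhere
\]
\end{proof}

Let $\pi_i$ be the positive part of $c\min(1,\Sigma_i-C''T_i^{-\delta/2})$. Since $\sum_iT_i^{-\delta/2}<\infty$, we have $\sum_i\pi_i=\infty$. Choose $k$ with $(1+\beta)^k(1-\beta)\ge1+2\beta$. From now on restrict $i$ to a residue class modulo $k$ on which $\sum\pi_i=\infty$.

Say that $J'\in\mathcal D_{i+k}$ is \emph{hit} if $f(J')$ lies in an open ball of radius $2\rho_t$ centred in $P_t$, for some $t\in\mathcal T$ in the $i$-th block. Both the error in \eqref{eq:flat} and the diameter of $f(J')$ are $O(e^{-n(1+2\beta)T_i})=o(\rho_t)$. So Lemma~\ref{lem:block} shows that, for large $i$, the intervals that are hit fill at least the proportion $\pi_i$ of \emph{each} $J\in\mathcal D_i$.

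The partitions are nested. Hence, for large $i_0$, the points that lie in no hit interval at any stage $i\ge i_0$ have measure at most $\prod_{i\ge i_0}(1-\pi_i)=0$. Almost every $s$ is therefore hit infinitely often, and then $f(s)\in W_A(\psi)$. \qed

\section{A curve that avoids the approximations}

In this section we prove Theorem~\ref{thm:C1}. We bend a randomly placed line around the balls it would otherwise meet, keeping the changes of slope square summable. This principle is familiar from Jones's travelling salesman theorem \cite{Jo} and from the study of curves in carpets \cite{MTW}.

\subsection{The construction}
Let
\[
Z_j=\{Aq+p:\ 2^{(j-1)m/n}<\norm q\le2^{jm/n}\}.
\]
As $A$ is badly approximable, there is $c>0$ such that
\begin{equation}\label{eq:Zsep}
\text{distinct pairs $(p,q)$ give points of }Z_1\cup\dots\cup Z_j\text{ at distance at least }c2^{-j}.
\end{equation}
In this section we write $\eps_j=Kj^{-1/m}$ and $\rho_j=2^{-j}\eps_j$. The constant $K$ is chosen so that a point at distance more than $\rho_j$ from $Z_j$ for all large $j$ is not in $W_A(\psi)$. Put
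\[
\delta=\frac1{6m},\qquad l_j=2^{-j-\lfloor\delta\log_2j\rfloor}\asymp2^{-j}j^{-\delta},\qquad H_j=\rho_jj^{2\delta}.
\]
Then $l_{j+1}\le l_j/2$, $H_j=o(l_j)$ and $\rho_j=o(l_jj^{-\delta})$. We use only levels $j\ge j_0$, where $j_0$ is large.

Write $\R^m=\R\times\R^{m-1}$ and fix a unit vector $e\in\R^{m-1}$. Let $\xi$ be uniformly distributed in $[0,1)^m$. Let $\mu_j$ be the largest power of $2$ with $\sqrt m\,\mu_j\le\rho_j$, and let $\xi_j$ be $\xi$ rounded down to the grid $\mu_j\Z^m$.

We define functions $\Phi_j$ on $[0,1]$, starting with $\Phi_{j_0}=0$, such that $\Phi_j$ is affine on each dyadic interval of length $l_j$. For $P\in Z_j$ write $P-\xi_j=(s_P,y_P)$. We call $P$ a \emph{near point} if
\[
s_P\in[0,1)\qquad\text{and}\qquad\norm{\Phi_j(s_P)e-y_P}\le7\rho_j .
\]
A near point is an \emph{edge point} if $s_P$ is within $l_jj^{-\delta}$ of $l_j\Z$.

Let $I$ be a dyadic interval of length $l_j$. Call it \emph{frozen} if $|\Phi_j'|>1$ on $I$. If $I$ is not frozen and contains $s_P$ for some near point $P$, let $\varphi_j$ on $I$ be the tent
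\[
\varphi_j(s)=2H_j\operatorname{dist}(s,\partial I)/l_j .
\]
Elsewhere let $\varphi_j=0$. Set $\Phi_{j+1}=\Phi_j+\varphi_j$.

A frozen interval receives no further tents, and the tents have slope at most $1$. So all $\Phi_j$ are $2$-Lipschitz, and they converge uniformly to a Lipschitz function $\Phi$. Note that $\Phi_{j+1}$ depends only on $\xi_j$. Our curve is
\[
\Gamma(s)=\xi+(s,\Phi(s)e).
\]

\subsection{The balls are avoided}
\begin{lem}\label{lem:avoid}
Let $s\in[\frac14,\frac34]$ lie in no frozen interval. Suppose that $\norm{\Gamma(s)-P}\le\rho_j$ for some $P\in Z_j$ with $j\ge j_0$. Then $P$ is an edge point and $|s-s_P|\le2\rho_j$.
\end{lem}

\begin{proof}
If $\varphi_i(s)\ne0$, then $\Gamma(s)$ is within $O(l_i)=o(2^{-i})$ of the near point in $Z_i$ responsible for that tent. By \eqref{eq:Zsep}, this point is $P$ when $i=j$. When $i>j$, the same estimate forces $2^{-i}\le2\rho_j/c$.

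Since $H_i=o(2^{-i})$, we get $|\Phi(s)-\Phi_{j+1}(s)|\le\rho_j$. As $\norm{\xi-\xi_j}\le\rho_j$, it follows that
\[
|s-s_P|\le2\rho_j,\qquad\norm{\Phi_{j+1}(s)e-y_P}\le3\rho_j .
\]
If $\varphi_j(s)=0$, these inequalities and the Lipschitz bound show that $P$ is near. If $\varphi_j(s)\ne0$, we have already seen that $P$ is near. In both cases $\varphi_j(s)\le(3+7+4)\rho_j$.

If $P$ were not an edge point, then $s$ and $s_P$ would lie in the same dyadic interval of length $l_j$, which would carry a tent. Then $\varphi_j(s)\ge H_jj^{-\delta}=\rho_jj^\delta$, which is impossible for large $j_0$.
\end{proof}

\subsection{Little is lost}
Let $\nu_j$ and $\nu_j'$ be the numbers of near points and of edge points in $Z_j$.

\begin{lem}\label{lem:near}
For large $j_0$, with constants independent of $j_0$,
\[
\E\nu_j\ll2^j\eps_j^{m-1},\qquad\E\nu'_j\ll2^j\eps_j^{m-1}j^{-\delta}\log j .
\]
\end{lem}

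\begin{proof}
Put $k=j-\lceil\log_2j\rceil$. Since $m\ge2$, we have $\mu_k\ge2^{-j}$. For $i\le j_0$ set $\Phi_i=0$, and for $i<j_0$ set $\varphi_i=0$ and $\nu_i=0$. Call a near point $P\in Z_j$ \emph{fresh} if $\varphi_i(s_P)=0$ for all $k<i<j$.

Condition on $\xi_k$. This fixes $\Phi_{k+1}$ and leaves $\xi$ uniform in a cube of side $\mu_k$. By \eqref{eq:Zsep}, every such cube contains $\ll(2^j\mu_k)^m$ points of $Z_j$. So by Fubini's theorem, for any Borel set $\Omega$ determined by $\xi_k$, the expected number of $P\in Z_j$ with $P-\xi\in\Omega$ is $\ll2^{jm}\vol\Omega$.

For a fresh point, $P-\xi$ lies within $O(\rho_j)$ of the graph of $\Phi_{k+1}e$. This region has volume $\ll\rho_j^{m-1}$. For a fresh edge point the region has volume $\ll\rho_j^{m-1}j^{-\delta}$. So the expected numbers of fresh points and of fresh edge points are
\[
\ll2^j\eps_j^{m-1}\qquad\text{and}\qquad\ll2^j\eps_j^{m-1}j^{-\delta},
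\]
respectively.

A near point that is not fresh lies over a tent of some level $i$ with $k<i<j$. It is then within $O(l_i)$ of the point of $Z_i$ responsible for that tent. By \eqref{eq:Zsep}, this requires $l_i\gg2^{-j}$. The near points of $Z_j$ are within $o(2^{-j})$ of a $2$-Lipschitz graph, so their abscissae are $\gg2^{-j}$ apart. Hence $\ll2^jl_i$ of them lie over any one tent.

Put $a_j=2^{-j}\E\nu_j$ and $a_j'=2^{-j}\E\nu_j'$. We have shown that
\[
a_j\ll\eps_j^{m-1}+j^{-\delta}\sum_{k<i<j}a_i,\qquad
a_j'\ll\eps_j^{m-1}j^{-\delta}+j^{-\delta}\sum_{k<i<j}a_i .
\]
The sums have $O(\log j)$ terms, and $\eps_i\asymp\eps_j$ in them. Since $j^{-\delta}\log j\to0$, the first bound of the lemma follows by induction if $j_0$ is large. The second follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
The function $\varphi_j'$ has mean zero on each dyadic interval of length $l_j$, and $\Phi_j'$ is constant there. So the $\varphi_j'$ are orthogonal in $L^2[0,1]$. By Chebyshev's inequality, the union of the frozen intervals has measure at most $\sum_j\norm{\varphi_j'}_2^2$. By Lemma~\ref{lem:near}, the expectation of this sum is
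\[
\ll\sum_{j\ge j_0}\E\nu_j\,\frac{H_j^2}{l_j}\ll\sum_{j\ge j_0}j^{-1-1/m+5\delta}.
\]
The set of $s$ within $2\rho_j$ of the abscissa of an edge point of some level $j$ has expected measure
\[
\ll\sum_{j\ge j_0}\rho_j\,\E\nu_j'\ll\sum_{j\ge j_0}j^{-1-\delta}\log j .
\]
Both bounds tend to $0$ as $j_0\to\infty$. By Lemma~\ref{lem:avoid}, we can therefore choose $j_0$ and $\xi$ so that $\Gamma(s)\notin W_A(\psi)$ for a set of $s$ of measure at least $1/4$.

Finally, a Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure \cite[\S6.6]{EG}. Replace $\Phi$ by such a function.
\end{proof}

\section{A counterexample to the zero-one law}

We prove Theorem~\ref{thm:zeroone}.

\subsection{The vector}
Let $\theta_2$ have convergents $p_k/q_k$ and partial quotients equal to $1$, except that
\[
q_{k_j+1}=q_{k_j}^2+q_{k_j-1}
\]
along a sequence $k_1<k_2<\cdots$. Put $D_j=q_{k_j}$, and choose the $k_j$ so that $D_1\ge4$ and $D_{j+1}\ge D_j^3$. The numbers $\delta_j=D_j\theta_2-p_{k_j}$ satisfy $\frac14D_j^{-2}<|\delta_j|<D_j^{-2}$. Define
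\[
\theta_1=-\sum_{i\ge1}\delta_i,\qquad b_j=D_1+\dots+D_j,\qquad e_j=-\sum_{i>j}\delta_i,\qquad\theta=(\theta_1,\theta_2).
\]
Then $D_j\le b_j\le2D_j$ and $0<|e_j|\le2D_{j+1}^{-2}$, and $\theta_1+b_j\theta_2\equiv e_j$ modulo $1$. Consequently, if $v\equiv q\theta-\eta$ modulo $\Z^2$, then
\begin{equation}\label{eq:dual}
v_1+b_jv_2\equiv qe_j-(\eta_1+b_j\eta_2)\pmod1 .
\end{equation}

\begin{lem}
The vector $\theta$ is non-singular.
\end{lem}

\begin{proof}
Let $j$ be large. Suppose that $0<q\le D_j^2$, $v\equiv q\theta$ and $\norm v\le1/(10D_j)$. With $\eta=0$, both sides of \eqref{eq:dual} are less than $1/2$ in absolute value, so they are equal. This gives $|v_2|\le1/(5D_j^2)$. But $q<q_{k_j+1}$, so $|v_2|\ge|\delta_j|>1/(4D_j^2)$, a contradiction.
\end{proof}

\subsection{Its badly approximable targets}
\begin{lem}\label{lem:crit}
Let $\eta\notin\Z\theta+\Z^2$, and put $\kappa_j=\idist{\eta_1+b_j\eta_2}$. Then $\eta\in\Bad_\theta$ if and only if $\liminf_j\kappa_j>0$.
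\end{lem}

\begin{proof}
One direction is the classical transference argument (compare \cite[Ch.~V]{CaD}). Suppose that $\kappa_j\ge c>0$ for all large $j$. For large $|q|$, let $j$ be the least index with $|qe_j|\le c/2$. Then $j$ is large, and $|q|>c/(2|e_{j-1}|)\gg D_j^2$. By \eqref{eq:dual},
\[
\idist{q\theta-\eta}\ge\frac{c}{2(1+b_j)}\gg|q|^{-1/2}.
\]

Conversely, suppose that $\liminf_j\kappa_j=0$, and fix $\Lambda\ge2$. Between $q_{k_j+1}$ and $D_{j+1}$, consecutive denominators of $\theta_2$ have ratio at most $2$. So for large $j$ some denominator $Q$ lies in $[\Lambda D_j^2,2\Lambda D_j^2]$. The points $q\theta_2$ with $1\le q\le Q$ are $2/Q$-dense in $\T$.

Choose $r_j\equiv-(\eta_1+b_j\eta_2)$ with $|r_j|=\kappa_j$. There are $1\le q\le Q$ and $v_2\equiv q\theta_2-\eta_2$ with $|v_2-r_j/b_j|\le2/Q$. By \eqref{eq:dual}, the number $v_1=qe_j+r_j-b_jv_2$ is congruent to $q\theta_1-\eta_1$. It satisfies $|v_1|\le Q|e_j|+2b_j/Q$. Hence, with an absolute implied constant,
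\[
q^{1/2}\idist{q\theta-\eta}\ll\Lambda^{1/2}\kappa_j+\Lambda^{-1/2}+\Lambda^{3/2}D_j^{-3}.
\]
Let $j\to\infty$ along a subsequence on which $\kappa_j\to0$, and then let $\Lambda\to\infty$. We find that $\inf_{q\ge1}q^{1/2}\idist{q\theta-\eta}=0$. No term vanishes, so $\eta\notin\Bad_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeroone}]
Choose a sequence $f_j$ in $\T$ whose set of limit points is $F$. Inductively choose real numbers $y_j$ with $b_jy_j\equiv-f_j$ and $|y_{j+1}-y_j|\le1/b_{j+1}$. Let $\eta_2=\lim y_j$. Then
\[
\idist{b_j\eta_2+f_j}\le2b_j/b_{j+1}\to0 .
\]
So $\liminf_j\idist{s+b_j\eta_2}=0$ exactly when $s\in F$. Now apply Lemma~\ref{lem:crit}.
\end{proof}

\section{Appendix: almost every matrix}

\begin{proof}[Proof of Proposition~\ref{prop:ae}]
Conditions (U), (D) and (R) make sense for any lattice $x$ in place of $x_A$. If $g\in\operatorname{SL}_d(\R)$ is block lower triangular, then $h_tgh_{-t}$ stays bounded for $t\ge0$. So replacing $x$ by $gx$ changes all the covolumes involved by bounded factors, and preserves each condition.

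The products $g\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$ fill a conull open subset of $\operatorname{SL}_d(\R)$. By Fubini's theorem, it suffices to verify the conditions for Haar-almost every $x\in X$. Condition (R) follows from the ergodicity of $h_1$ and Birkhoff's theorem.

For the other two we use the following consequence of the Siegel--Weil mean value formula \cite{We}. Let $0<j<d$, and let $\Omega$ be a Borel set of decomposable $j$-vectors. The measure of the set of $x$ for which $\Omega$ contains the exterior product of a basis of a primitive sublattice of $x^*$ is
\begin{equation}\label{eq:weil}
\ll\int\!\!\int_0^\infty\mathbf 1_\Omega(r\omega)\,r^{d-1}\,dr\,d\omega .
\end{equation}
Here $d\omega$ is the rotation-invariant probability on unit decomposable $j$-vectors.

Taking $\Omega$ to be a ball shows that $\{\alpha>R\}$ has measure $\ll R^{-d}$. By invariance of the measure and the Borel--Cantelli lemma, almost surely $\alpha(h_tx)\ll t^\sigma$ for any fixed $\sigma>1/d$. Since $1/d<1/m$, this gives (D).

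Next let $\Omega=\{\omega:\norm\omega\le e^w,\ \norm{h_{-\tau}\omega}\le e^w\}$. Some Pl\"ucker coordinate $\omega_*$ is expanded by $h_{-\tau}$ by a factor at least $e^\tau$. It is a non-zero real-analytic function on a compact connected manifold, so $|\omega_*|^{-c}$ is integrable for some $0<c\le d$. Hence \eqref{eq:weil} is
\[
\ll e^{dw}\int\norm{h_{-\tau}\omega}^{-c}\,d\omega\ll e^{dw-c\tau}.
\]
By invariance, this also bounds the measure of the set of $x$ having a $j$-dimensional $x^*$-rational subspace $V$ with $|V|_t\le e^w$ and $|V|_{t+\tau}\le e^w$.

Sum this bound over $0<j<d$ and over positive integers $t$, $w\ge\log(t/2)$ and $\tau\ge(d+3)w/c$. The sum converges. So, almost surely, there is no such $V$ once $t$ is large. In the situation of Definition~\ref{def:unb}, this gives $t_3-t_1\le(d+3)\lceil w\rceil/c$ for all large $T$. Bounded $T$ are absorbed into $C_0$, and (U) follows.
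\end{proof}

\end{document}
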